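\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Discrete tomography with directions in general position]{Uniqueness in the discrete tomography of three-dimensional Delone sets with X-rays in general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the determination of convex subsets of a Delone set $\varLambda$ in Euclidean $3$-space by X-rays in $\varLambda$-directions no three of which are coplanar. For every $N$ there are $27$ such directions whose X-rays distinguish each convex subset of aspect ratio at most $N$, however large, from all other convex subsets of $\varLambda$. Three directions suffice for the large subsets cut out by dilates of a smooth convex body. The results apply in particular to $\Z^3$ and to icosahedral quasicrystals, and they also hold for convex bodies and continuous X-rays. Unlike the planar theorems, they involve no arithmetic condition and persist under small perturbations of the directions.
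\end{abstract}

\maketitle

\section{Introduction}

The basic problem of {\em discrete tomography} is to recover a finite set in Euclidean $3$-space from a few of its {\em X-rays}, that is, from the numbers of its points on the lines parallel to a few directions. In the application to electron microscopy, the unknown set consists of atomic positions. It lies in a known Delone set $\varLambda$, which is a lattice for a crystal and a model set for a quasicrystal, and one uses $\varLambda$-directions, the directions of lines joining two points of $\varLambda$. Finitely many lattice directions never determine all finite subsets of a lattice. The standard remedy is to consider only the {\em convex subsets} of $\varLambda$.

In the plane, this problem is well understood. Gardner and McMullen~\cite{GM} proved that a finite set of directions determines all convex bodies unless its members are parallel to edges of an affinely regular polygon. Gardner and Gritzmann~\cite{GG} showed that the convex subsets of a planar lattice are determined by four suitable lattice directions, and by any seven. Huck and Spie\ss~\cite{HS} established the corresponding theorem for all algebraic Delone sets. The last two results rest on deciding which cross ratios of roots of unity belong to a given number field. They carry over to $3$-space if all directions lie in one plane, because the set can then be treated one slice at a time; see~\cite{GG}, \cite{H1}, \cite{HS}.

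For directions in {\em general position}, meaning that no three are coplanar, slicing leaves only two directions in each slice, which is too few. Gardner~\cite[Problem~2.1]{G} asked whether any seven directions in general position determine the convex bodies in $\R^3$, and Huck~\cite[Sec.~4]{H2} proposed the corresponding problem for convex subsets of Delone sets. Even for $\Z^3$, the uniqueness theorems for convex subsets that we know of either use four coplanar directions or bound the size of the sets.

Here we prove uniqueness, with directions in general position, for convex sets of unrestricted size. Given any Delone set $\varLambda\subset\R^3$ and any $N$, there are $27$ $\varLambda$-directions in general position whose X-rays distinguish every convex subset of aspect ratio at most $N$ from all other convex subsets of $\varLambda$ (Theorem~\ref{dtmain}(a)). They can be taken from an arbitrarily small cap of the sphere. Moreover, {\em every} sufficiently dense set of directions has this property (Theorem~\ref{dtmain}(b)). For large sets of smooth shape, any {\em three} directions forming a small triangle that is not too flat are enough (Theorem~\ref{dtthree}). The same statements hold for convex bodies (Theorem~\ref{ctmain}). Thus uniqueness holds on open sets of directions, which is impossible in the plane (Remark~\ref{rembest}).

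We do not remove the bound on the aspect ratio, so we do not settle the problems of Gardner and Huck in full. The directions depend on $N$, though not on the size of the set. Since the proof uses compactness, it does not say how close the directions of a triangle have to be.

All of these results follow from a theorem on three nearly parallel X-rays (Theorem~\ref{main}). As in~\cite{GM} and~\cite{GG}, two different sets with equal X-rays give rise to involutions of their symmetric difference. For nearly parallel directions, products of these involutions approximate flows in a plane. Convexity forces these flows to have nontrivial holonomy. By taking commutators we then move points by smaller and smaller amounts, until the two sets are interlaced more finely than convexity allows. The use of commutators goes back to Jordan and Zassenhaus, and our version is modelled on Ghys's work on diffeomorphisms near the identity~\cite{Gh} and on the Solovay--Kitaev algorithm~\cite{DN}. The difficulties here are that a convex surface need not be differentiable and that the points being moved do not lie on it. For measures on quadrics, the group generated by such involutions was used by Gr\"ochenig and Jaming~\cite{GJ}.

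\section{Preliminaries and notation}

A {\em direction} is a unit vector in $\R^3$. A set of directions is in {\em general position} if any three of its members are linearly independent. For $\alpha>0$, an {\em $\alpha$-triple} is a set of three directions that are the vertices of a Euclidean triangle with all angles at least $\alpha$. A {\em convex body} is a compact convex set with interior points. Convergence of compact sets refers to the Hausdorff metric. The {\em aspect ratio} of a convex body is its circumradius divided by its inradius. The aspect ratio of a finite set is that of its convex hull, and is infinite if the set lies in a plane.

A set $\varLambda\subset\R^3$ is {\em locally finite} if its bounded subsets are finite. It is a {\em Delone set} if, for some $0<r<r'$, every ball of radius $r$ contains at most one of its points and every ball of radius $r'$ contains at least one. The $\varLambda$-directions of a Delone set are dense in the sphere. A {\em convex subset} of $\varLambda$ is a finite set $F$ with $F=\varLambda\cap\conv F$. The {\em X-ray} of a finite set in direction $u$ assigns to each line parallel to $u$ the number of points of the set on it. The {\em continuous X-ray} of a convex body assigns the length of the chord instead. A convex subset of $\varLambda$ is {\em determined} by a set $U$ of directions if no other convex subset of $\varLambda$, of any shape, has the same X-rays in all directions of $U$. The same term is used for a convex body among all convex bodies.

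\subsection{Recollections from convexity}

A boundary point of a convex body is {\em regular} if it lies in only one supporting plane, its {\em tangent plane}. The body is {\em smooth} if all its boundary points are regular. Every convex body is the intersection of its supporting half-spaces at regular points.

\begin{fact}\cite[Secs.~1.5 and~2.2]{S}, \cite[Sec.~6.3]{EG}\label{convex}
Let $\varphi$ be a convex function on an open convex set $D\subset\R^2$.
\begin{itemize}
\item[(a)] On each compact subset of $D$, $\varphi$ is Lipschitz, with a constant depending only on that subset, on $D$ and on $\sup|\varphi|$, if the latter is finite.
\item[(b)] The set where $\varphi$ is not differentiable has $\sigma$-finite one-dimensional Hausdorff measure, and $\nabla\varphi$ is continuous on its complement.
\item[(c)] The distribution $\Hess\varphi$ is a measure with values in the positive semidefinite matrices.\qed
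\end{itemize}
\end{fact}

\subsection{Admissible directions}

\begin{defi}
A direction $u$ is {\em admissible} for a convex body $K$ if the tangent planes of $K$ that are not parallel to $u$ have no common point in the projective closure of $\R^3$.
\end{defi}

\begin{lem}\label{nine}
Let $K$ be a convex body. Then all directions outside a union of four great circles are admissible for $K$. In particular, among any nine directions in general position, one is admissible. If $K$ is smooth, every direction is admissible.
\end{lem}
\begin{proof}
If all tangent planes had a common point, finite or infinite, then $K$ would be a cone or a cylinder, and hence unbounded. So the affine functions defining them span the four-dimensional space of all affine functions, and there are four tangent planes without a common point. A direction parallel to none of these four is admissible. Each plane is parallel to at most two members of a set in general position. If $K$ is smooth, the tangent planes not parallel to a given direction are dense among all tangent planes.
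\end{proof}

\section{Switching pairs}

We write points of $\R^3$ as $(y,z)$ with $y\in\R^2$, and call $y$ the {\em position} and $z$ the {\em height}. Let $e_1,e_2$ be the standard basis of $\R^2$ and put $e_0:=0$. For $\eps>0$ and $i=0,1,2$, set
$$
u_i:=(\eps e_i,1),\qquad \pi_i(y,z):=y-\eps z e_i .
$$
Thus $\pi_i$ is the projection along $u_i$, and $\pi_0$ is the position.

\begin{defi}
A pair $(K,L)$ is an {\em $\eps$-switching pair} in either of the following cases.
\begin{itemize}
\item[(D)] $K=\conv F$ and $L=\conv F'$, where $F\neq F'$ are convex subsets of a locally finite set with the same X-rays parallel to $u_0,u_1,u_2$.
\item[(C)] $K\neq L$ are convex bodies with the same continuous X-rays parallel to $u_0,u_1,u_2$.
\end{itemize}
A {\em degenerating sequence} is a sequence of $\eps_n$-switching pairs $(K_n,L_n)$, all contained in one ball of radius $\rho$ about the origin, such that $\eps_n\to0$ and $K_n$ converges to a convex body $K_\infty$ for which the vertical direction is admissible.
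\end{defi}

Our aim is to show that degenerating sequences do not exist. {\em Until the end of the proof of Theorem~\ref{main}, we assume that one is given.} We pass to subsequences freely, take $n$ large, and usually omit the index $n$. Let $D$ be the interior of $\pi_0(K_\infty)$. Let $f$ and $g$ be the functions on $D$ whose graphs are the upper and lower surfaces of $K_\infty$. Then
$$
a:=f-g
$$
is positive and concave. We have $\pi_i(K)=\pi_i(L)$ for each $i$. These convex sets converge to $\overline D$, so they contain any given compact subset of $D$ for large $n$.

We associate with $(K,L)$ a set $\Omega=\Omega_+\cup\Omega_-$, where $\Omega_+\subset K\setminus L$ and $\Omega_-\subset L\setminus K$ are nonempty, together with a measure $\mu$ on $\Omega$ and three involutions $\tau_i$ of $\Omega$.

In case (D), put $\Omega_+:=F\setminus F'$ and $\Omega_-:=F'\setminus F$, and let $\mu$ be counting measure. Each line parallel to $u_i$ carries equally many points of $\Omega_+$ and of $\Omega_-$. Let $\tau_i$ match them in any way. The {\em cells} are the single points of $\Omega$.

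In case (C), put $\Omega_+:=\operatorname{int}(K)\setminus L$ and $\Omega_-:=\operatorname{int}(L)\setminus K$, and let $\mu$ be volume. A line parallel to $u_i$ that meets the interior of $K$ cuts $K$ and $L$ in segments of equal length. Let $\tau_i$ act on it as the reflection that exchanges these segments. Then $\tau_i$ is a volume preserving homeomorphism of $\Omega$. The {\em cells} are the connected components of $\Omega$.

In both cases, $\tau_i$ preserves $\mu$, exchanges $\Omega_+$ and $\Omega_-$, and permutes the cells. Since $\mu$ is finite and cells have positive measure, {\em every orbit of cells is finite}. This observation is due to Gardner and McMullen~\cite{GM} in the plane. For $v\in\Omega$, define $\sg_i(v)\in\{\pm1\}$ by requiring that $v-\tau_iv$ be a positive multiple of $\sg_i(v)u_i$. This sign is constant on each cell.

\begin{lem}\label{signs}
Let $v\in\Omega$.
\begin{itemize}
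\item[(a)] Let $I\subset\{0,1,2\}$ and let $\sigma_i\in\{\pm1\}$ for $i\in I$. Then some product of the $\tau_i$ with $i\in I$ maps $v$ to a point $v'$ with $\sg_i(v')=\sigma_i$ for all $i\in I$.
\item[(b)] One of $K$ and $L$ is disjoint from the cone $v+\sum_i[0,\infty)\sg_i(v)u_i$.
\item[(c)] If $\sg_i(v)=-1$ and $\sg_j(v)=1$, then $\pi_i(v)+t(e_j-e_i)\notin\pi_i(K)$ for all $t>2\rho\eps$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Take a linear form with value $\sigma_i$ at $u_i$ for $i\in I$. In the orbit of the cell of $v$ under these involutions, choose a cell $X$ whose centroid maximises the form. The centroid of $X$ minus that of $\tau_iX$ is a positive multiple of $\sg_i(X)u_i$. Hence $\sg_i(X)=\sigma_i$.

(b) Suppose that $v\in\Omega_+$. Then $v\notin L$, while the three points $\tau_iv$ lie in $L$. But $v$ is a convex combination of these three points and any point of the cone. The other case is symmetric.

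(c) Otherwise both $K$ and $L$ contain a point of the form $v+(t/\eps)u_j+t'u_i$. Comparing heights gives $t'<0$, contrary to (b).
\end{proof}

By (c), the three signs of $v$ agree whenever $n$ is large and the position of $v$ lies in a given compact subset of $D$. We call $v$ {\em upper} if they all equal $1$, and {\em lower} if they all equal $-1$. For $i=1,2$, put
$$
S_i:=\tau_i\tau_0 .
$$
These maps preserve $\mu$ and each of $\Omega_+$ and $\Omega_-$.

\begin{lem}\label{dense}
After passing to a subsequence, every open disc in $D$ contains, for large $n$, the position of an upper point of $\Omega_+$ and the position of an upper point of $\Omega_-$.
\end{lem}
\begin{proof}
Let $O_n\subset\Omega$ be the orbit of a point under the group generated by the $\tau_i$. We may assume that the closures of $\pi_0(O_n)$ converge to a compact set $Y\subset\overline D$. Each $\tau_i$ changes positions by at most $2\rho\eps$, so $Y$ is connected.

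Suppose that $Y=\{y\}$. Choose $q\in D$ such that the two coordinates of $q-y$ and their sum are nonzero. Let $v\in O_n$, let $p$ be a point of $K$ or $L$ with position $q$, and write $p-v=\sum c_iu_i$. Then $(\eps c_1,\eps c_2)\to q-y$, while $c_0+c_1+c_2$ is bounded. For large $n$, the signs of the $c_i$ therefore do not depend on $v$ or $p$. By Lemma~\ref{signs}(a), we may choose $v$ with exactly these signs, which contradicts Lemma~\ref{signs}(b). Hence $Y$ is infinite.

Now let $y\in Y$ and $d=e_j-e_i$ with $i\neq j$. We claim that
\begin{equation}\label{chord}
D\cap(y+\R d)\subset Y .
\end{equation}
Take $v_n\in O_n$ with positions tending to $y$. The positions in the orbit of $v_n$ under $\tau_i$ and $\tau_j$ lie within $o(1)$ of the line $y+\R d$. By Lemma~\ref{signs}(a) and~(c), they accumulate at a point $y'$ with $y'+td\notin D$ for all $t>0$, and at a point $y''$ with $y''-td\notin D$ for all $t>0$. The orbit moves in steps of size $O(\eps)$, so $Y$ contains the segment from $y''$ to $y'$. This proves~\eqref{chord}.

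If all three lines through $y\in\overline D$ parallel to $e_1$, $e_2$ and $e_1-e_2$ miss $D$, then $D$ lies in one of the six sectors they bound. For each type of sector there is at most one such $y$. Since $Y$ is infinite, \eqref{chord} shows that $Y$ meets $D$. Any two points of $D$ are joined in $D$ by a path with horizontal and vertical edges, so~\eqref{chord} then gives $D\subset Y$.

Finally, take a disc with closure in $D$, and a point $v\in O_n$ with position close to its centre. Applying $\tau_0$ if necessary, assume that $v\in\Omega_+$. The positions of the points $S_1^kv$, $k\geq0$, lie on a line parallel to $e_1$, and their cells recur periodically. Every product of $\tau_0$ and $\tau_1$ has the form $S_1^k$ or $\tau_0S_1^k$. By Lemma~\ref{signs}(a) and~(c), these positions therefore pass infinitely often to either side of the concentric disc of half the radius. So they cross it in both directions, in steps of size $O(\eps)$. Over the disc, $S_1$ moves upper points in the direction $e_1$ and lower points in the direction $-e_1$. Hence $\Omega_+$ has both an upper and a lower point over the disc, and $\tau_0$ maps the latter to an upper point of $\Omega_-$.
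\end{proof}

\section{A holonomy lemma}

We shall see that $S_i$ approximates the flow of the vector field $a(y)e_i$ for time $\eps$. Along a path $\gamma$ in $D$, the linearisation of such flows is
\begin{equation}\label{transport}
\dot\xi=\frac{\langle\nabla a(\gamma),\xi\rangle}{a(\gamma)}\,\dot\gamma .
\end{equation}
By Fact~\ref{convex}(b), only countably many lines meet the set where $a$ is not differentiable in positive length. Fix linearly independent vectors $\omega_1,\omega_2$ parallel to none of these lines. A {\em staircase} is a polygonal path in $D$ whose edges are alternately parallel to $\omega_1$ and to $\omega_2$. Edges of length zero are allowed.

Along a staircase, \eqref{transport} is a linear equation with bounded measurable coefficients. For a closed staircase $\gamma$, let $A_\gamma$ be the matrix that sends the initial value of a solution to its final value. The trace of the coefficient matrix is the derivative of $\log a(\gamma)$, so $\det A_\gamma=1$. By Fact~\ref{convex}(b) and dominated convergence, $A_\gamma$ depends continuously on the vertices of $\gamma$.

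\begin{lem}\label{holonomy}
For every $\beta>0$, there is a closed staircase $\gamma$ with
$$
0<|\tr A_\gamma-2|<\beta .
$$
\end{lem}
\begin{proof}
Shrinking a closed staircase homothetically to its base point deforms $A_\gamma$ continuously to the identity. It is therefore enough to find one with $\tr A_\gamma\neq2$. Suppose there is none, and fix a base point. The matrices $A_\gamma$ then form a subgroup of $\operatorname{SL}_2(\R)$ in which every element has trace $2$. Such a group fixes a nonzero vector. Indeed, if it is nontrivial, we may assume that it contains $J=\bigl(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\bigr)$, and $\tr(JM)=\tr M$ forces each of its elements $M$ to be upper triangular.

Transporting the fixed vector along staircases by~\eqref{transport} gives a well-defined, nonzero, locally Lipschitz vector field $W$ on $D$. Almost everywhere, it satisfies
$$
\partial_{\omega_k}W=\lambda\omega_k\quad(k=1,2),\qquad\text{where }\lambda:=\langle\nabla a,W\rangle/a .
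$$
In coordinates along $\omega_1$ and $\omega_2$, the $k$th component of $W$ thus depends locally only on the $k$th coordinate, and both components have derivative $\lambda$. Hence $\lambda$ is constant and $W(y)=b+\lambda y$ for some $b\in\R^2$.

For a convex or concave function $\varphi$, put $\chi_\varphi:=\langle\nabla\varphi,W\rangle-\lambda\varphi$. As distributions, $\nabla\chi_\varphi=(\Hess\varphi)W$. Since $\chi_a=0$, we get $(\Hess a)W=0$. Now $-\Hess a$ is the sum of the positive semidefinite measures $-\Hess f$ and $\Hess g$. It follows that $(\Hess f)W=(\Hess g)W=0$. So $\chi_f$ and $\chi_g$ are constant, and they have the same value $\chi$ because $\chi_f-\chi_g=\chi_a=0$. By Fact~\ref{convex}(b), this holds at every point of differentiability.

Every nonvertical tangent plane of $K_\infty$ is tangent to the graph of $f$ or of $g$ over a point of $D$. It therefore contains the point $-(b,\chi)/\lambda$ if $\lambda\neq0$, and it is parallel to $(b,\chi)\neq0$ if $\lambda=0$. This contradicts admissibility.
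\end{proof}

\section{A theorem on nearly parallel X-rays}

Fix compact convex sets $D_0\subset D_1\subset D_2$ in $D$, each contained in the interior of the next. They will be chosen in the proof of Theorem~\ref{main}. The letter $C$ denotes constants independent of $n$.

For $M\in\{K,L\}$, let $f_{M,i}(y)$ and $g_{M,i}(y)$ be the greatest and the least height of a point of $M\cap\pi_i^{-1}(y)$. These twelve {\em height functions} are concave or convex, and they are bounded by $\rho$ on a fixed neighbourhood of $D_2$. Hence they are uniformly Lipschitz on $D_2$. Moreover, $f_{K,i}\to f$ and $g_{K,i}\to g$ uniformly on $D_2$.

\begin{lem}\label{holder}
There is a measurable function $H=H_n\colon D_1\to[0,\infty]$ with $\int_{D_1}H\leq C$ and the following property. If $H(y)<\infty$, then each height function $\varphi$ is differentiable at $y$, and for $y'\in D_1$,
\begin{gather*}
|\nabla\varphi(y')-\nabla\varphi(y)|\leq H(y)|y'-y|^{3/4},\\
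|\varphi(y')-\varphi(y)-\langle\nabla\varphi(y),y'-y\rangle|\leq H(y)|y'-y|^{7/4},
\end{gather*}
the first inequality holding whenever $\nabla\varphi(y')$ exists.
\end{lem}
\begin{proof}
It suffices to treat one convex $\varphi$ and to add the resulting functions. Let $2r_0$ be the distance from $D_1$ to the complement of $D_2$. For $r\leq r_0$, put
$$
\Delta_r\varphi(y):=\sum_{i=1}^2\bigl(\varphi(y+re_i)+\varphi(y-re_i)-2\varphi(y)\bigr)\geq0 .
$$
Take a smooth cut-off function $\zeta\geq0$ that equals $1$ on $D_1$ and is supported within distance $r_0$ of $D_1$. Then $\int_{D_1}\Delta_r\varphi\leq\int\varphi\,\Delta_r\zeta\leq Cr^2$.

Let $p$ be a subgradient of $\varphi$ at $y$. The convex function $\varphi-\varphi(y)-\langle p,\cdot-y\rangle$ is nonnegative, and its values at the four points $y\pm re_i$ add up to $\Delta_r\varphi(y)$. So it is at most $\Delta_r\varphi(y)$ on the disc of radius $r/2$ about $y$. Hence every subgradient $p'$ of $\varphi$ at a point within $r/4$ of $y$ satisfies $|p'-p|\leq4\Delta_r\varphi(y)/r$. Together with the Lipschitz bound on $\varphi$, this shows that
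$$
H:=C\Bigl(1+\sum_{r=2^{-k}r_0,\ k\geq0}r^{-7/4}\Delta_r\varphi\Bigr)
$$
gives differentiability and the first inequality, for all subgradients at $y'$. The second follows by integration. Finally, $\int_{D_1}H\leq C(1+\sum_r r^{1/4})$ is bounded.
\end{proof}

\subsection{Words and their model maps}

We split each of the letters $S_i^{\pm1}$ into two {\em steps}, which are maps of the plane:
\begin{align*}
S_i&:\quad y\mapsto y-\eps g_{K,0}(y)e_i,\quad\text{followed by}\quad y\mapsto y+\eps f_{K,i}(y)e_i;\\
S_i^{-1}&:\quad y\mapsto y-\eps f_{K,0}(y)e_i,\quad\text{followed by}\quad y\mapsto y+\eps g_{K,i}(y)e_i .
\end{align*}
The steps of $S_i$ describe a point that leaves the upper surface of $K$ along $-u_0$ and returns from the lower surface along $u_i$. Over $D_1$, the steps of $S_i^{-1}$ are their inverses, in reverse order.

A word $w$ in these letters, read from right to left, thus gives steps
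$$
\psi_j(y)=y+\eps\varphi_j(y)d_j\qquad(1\leq j\leq\ell).
$$
Here $d_j\in\{\pm e_1,\pm e_2\}$ and $\varphi_j$ is a height function of $K$. Let $\tilde\varphi_j$ be the corresponding height function of $L$. Put $\phi_j:=\psi_j\circ\dots\circ\psi_1$ and $\phi_0:=\mathrm{id}$. We call $\phi_\ell$ the {\em model map} of $w$ and write it as $y\mapsto w(y)$. The action of $w$ on $\Omega$ is written $v\mapsto w\cdot v$. Put
$$
\cH_w(y):=\eps\sum_{j=0}^{\ell}H(\phi_j(y)).
$$
As long as all the points involved lie in $D_1$, one has
\begin{equation}\label{additive}
\cH_{w'w}(y)\leq\cH_w(y)+\cH_{w'}(w(y)),\qquad\cH_{w^{-1}}(w(y))=\cH_w(y).
\end{equation}

The model map only approximates the action on $\Omega$. To compare the two, let $v\in\Omega_\pm$ be upper with $y=\pi_i(v)\in D_1$. Then $v$ belongs to just one of $K$ and $L$, and the lower point $\tau_iv$ belongs to just the other. So the height of $v$ lies between $f_{K,i}(y)$ and $f_{L,i}(y)$, that of $\tau_iv$ lies between $g_{K,i}(y)$ and $g_{L,i}(y)$, and
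\begin{equation}\label{order}
\pm(f_{K,i}-f_{L,i})(y)>0,\qquad\pm(g_{K,i}-g_{L,i})(y)>0 .
\end{equation}
Now follow an upper point $v\in\Omega_\pm$ through the word $w$, recording alternately its position and the relevant projection $\pi_i$. This gives points $y_0(v)=\pi_0(v),y_1(v),\dots,y_\ell(v)$ with
\begin{equation}\label{true}
y_j(v)=y_{j-1}(v)+\eps z_jd_j .
\end{equation}
Here $z_j$ lies between the values of $\varphi_j$ and $\tilde\varphi_j$ at $y_{j-1}(v)$, and $\pm(\varphi_j-\tilde\varphi_j)>0$ at that point. This is valid as long as the points stay in $D_1$. If they all do, then $w\cdot v$ is upper and has position $y_\ell(v)$.

From now on, $|\cdot|$ is an arbitrary Euclidean norm on $\R^2$, independent of $n$, with orthonormal basis $b_1,b_2$. Open discs $B(c,r)$ and operator norms refer to it. Lemma~\ref{holder} remains true up to constant factors. We write $\langle G\rangle_B$ for the mean of a function $G$ over a disc $B$, and $w'$ never denotes a derivative; the derivative of a model map $w$ is written $\partial w$.

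\begin{defi}
A word is {\em $\Gamma$-tame} on a disc $B$ if every $\phi_j$ maps $B$ into $D_0$ and is $\Gamma$-bi-Lipschitz on $B$. A disc $B$ is {\em $r$-mixed} if every disc of radius $r$ inside it contains the position of an upper point of $\Omega_+$ and that of an upper point of $\Omega_-$.
\end{defi}

The next lemma shows that, over a mixed disc, the points of $\Omega$ follow the model map to better than first order.

\begin{lem}\label{shadow}
There is a constant $C_0$, independent of $n$, with the following property. Let $w$ be $\Gamma$-tame on $B=B(c,r)$, and suppose that
$$
C_0\Gamma^4r^{3/4}\langle\cH_w\rangle_B\leq\kappa\leq1 .
$$
\begin{itemize}
\item[(a)] There is a matrix $M$ with $\|\partial w-M\|\leq\kappa$ almost everywhere on $B$.
\item[(b)] If $B$ is $(r/40)$-mixed and $v$ is an upper point with position $y\in B$, then $w\cdot v$ is upper and its position is within $\kappa r$ of $w(y)$.
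\end{itemize}
\end{lem}
\begin{proof}
Choose $x\in B$ with $\cH_w(x)\leq\langle\cH_w\rangle_B$, and put $x_j:=\phi_j(x)$. By Lemma~\ref{holder}, each $\phi_j$ is differentiable at $x$.

(a) For almost every $y\in B$, the difference $\partial\phi_\ell(y)-\partial\phi_\ell(x)$ equals
$$
\sum_{j=1}^\ell\partial\phi_\ell(y)\,\partial\phi_j(y)^{-1}\bigl[\partial\psi_j(\phi_{j-1}(y))-\partial\psi_j(x_{j-1})\bigr]\partial\phi_{j-1}(x).
$$
Its norm is at most $C\Gamma^3(2\Gamma r)^{3/4}\cH_w(x)$, which is at most $\kappa$ if $C_0$ is large.

(b) Let $P_j$ be the affine map tangent to $\phi_j$ at $x$. Put $\eta_j:=CH(x_{j-1})(3\Gamma r)^{7/4}$, where $C$ accounts for the change of norm. Then $P_jP_{j-1}^{-1}$ is tangent to $\psi_j$ at $x_{j-1}$. At points of $D_1$ within $3\Gamma r$ of $x_{j-1}$, the functions $\varphi_j$ and $\tilde\varphi_j$ differ from their tangent functions at $x_{j-1}$ by at most $\eta_j$.

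We show by induction on $j$ that, for a suitable constant $C_1$ and all upper points $v$ with position $y\in B$,
\begin{equation}\label{induct}
|P_j^{-1}(y_j(v))-y|\leq C_1\Gamma\eps\sum_{k\leq j}\eta_k,\qquad
|P_j^{-1}(\phi_j(y))-y|\leq C_1\Gamma\eps\sum_{k\leq j}\eta_k .
\end{equation}
The right-hand side is at most $CC_1\kappa r/(C_0\Gamma)$. We take $C_0$ so large that it is at most $r/40$, and that~\eqref{induct} implies both $|y_j(v)-\phi_j(y)|\leq\kappa r$ and $y_j(v)\in D_1$. The last requirement can be met because $\phi_j(y)\in D_0$ and $r$ is at most the diameter of $D_0$. Thus~\eqref{induct} for $j=\ell$ proves (b).

The case $j=0$ is trivial. Assume~\eqref{induct} for $j-1$. Then all the points $y_{j-1}(v)$ lie within $3\Gamma r$ of $x_{j-1}$. Let $h$ be the difference of the tangent functions of $\varphi_j$ and $\tilde\varphi_j$, composed with $P_{j-1}$. This is an affine function. At the point $P_{j-1}^{-1}(y_{j-1}(v))$, we have $h\geq-2\eta_j$ if $v\in\Omega_+$ and $h\leq2\eta_j$ if $v\in\Omega_-$.

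Since $B$ is mixed, there are points of both kinds within $r/20$ of each of the four points $c\pm\frac r2b_i$. At these four points, therefore, $|h|\leq2\eta_j+|\nabla h|r/20$. It follows that $|\nabla h|r\leq8\eta_j$, and that $|h|\leq20\eta_j$ on $B(c,2r)$. Hence $|\varphi_j-\tilde\varphi_j|\leq22\eta_j$ at every $y_{j-1}(v)$. By~\eqref{true},
$$
|y_j(v)-P_jP_{j-1}^{-1}(y_{j-1}(v))|\leq C\eps\eta_j .
$$
The same estimate holds directly for $\phi_j(y)$ and $\phi_{j-1}(y)$. Applying $P_j^{-1}$, which is $\Gamma$-Lipschitz, completes the induction.
\end{proof}

\subsection{Passing to smaller scales}

Let $A$ be a matrix such that
\begin{equation}\label{matrix}
\theta:=\|A-I\|>0,\qquad\|(A-I)^{-1}\|\leq2/\theta .
\end{equation}

\begin{defi}
Let $\Gamma\geq1$ and $0<\delta\leq\theta^5$. A {\em frame} with parameters $(c,s,\Gamma,\delta)$ consists of three words $R,T_1,T_2$ that are $\Gamma$-tame on $B=B(c,s)$ and satisfy the following conditions for $i=1,2$. Bounds on derivatives are to hold almost everywhere on $B$.
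\begin{itemize}
\item[(F1)] $\|\partial R-A\|\leq\theta^2-\delta/\theta^2$ and $|R(c)-c|\leq\theta s$.
\item[(F2)] $\|\partial T_i-I\|\leq\delta$ and $|T_i(c)-c-\theta^2sb_i|\leq\theta^2s/10$.
\item[(F3)] $C_0\Gamma^4s^{3/4}\langle\cH_R\rangle_B\leq\theta\delta$ and $C_0\Gamma^4s^{3/4}\langle\cH_{T_i}\rangle_B\leq\theta^{3/2}\delta$.
\item[(F4)] $B$ is $(s/100)$-mixed.
\end{itemize}
The {\em mass} of the frame is the measure of the set of upper points of $\Omega_+$ with position in $B(c,s/10)$.
\end{defi}

\begin{lem}\label{renorm}
There is an absolute constant $\theta_0>0$ with the following property. If $\theta\leq\theta_0$ and there is a frame with parameters $(c,s,\Gamma,\delta)$ and mass $m$, then there is a frame with parameters $(c',100\theta s,2\Gamma,\delta/2)$, where $|c'-c|\leq s/10$, and with mass at least $(100\theta)^{5/2}m$.
\end{lem}
\begin{proof}
In this proof, the constants implied by $O(\cdot)$ are absolute and $\theta$ is small. Put $s':=100\theta s$ and $t_i:=T_i(c)-c$. By (F3) and Lemma~\ref{shadow}(a), there are matrices $A'$ and $E_i$ with
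$$
\|\partial R-A'\|\leq\theta\delta,\qquad\|\partial T_i-I-E_i\|\leq\theta\delta
$$
almost everywhere on $B$. Then $\|A'-A\|\leq\theta^2$ and $\|E_i\|\leq2\delta$. For $y\in B$, we have
\begin{equation}\label{affine}
\begin{gathered}
R(y)=R(c)+A'(y-c)+O(\delta s),\\
|R(y)-y|\leq3\theta s,\qquad|T_i(y)-y-t_i|\leq\delta s .
\end{gathered}
\end{equation}
The maps $R-\mathrm{id}$ and $T_i-\mathrm{id}$ are $2\theta$-Lipschitz and $\delta$-Lipschitz on $B$, respectively. In particular, $R(B)$ and $T_i(B)$ contain $B(c,(1-3\theta)s)$. Consequently, any product of $O(1)$ factors $R^{\pm1}$ and $O(1/\theta)$ factors $T_i^{\pm1}$ moves the points of $B(c,3s/4)$ by $O(\theta s)$ and is $2$-bi-Lipschitz there. As a word, it is $2\Gamma$-tame on that disc. This applies to all the words $T_i'$ and $R'$ below.

\smallskip
{\bf Step 1: shorter translations.} Put $Q_i:=RT_iR^{-1}T_i^{-1}$. On $B(c,3s/4)$, we obtain from~\eqref{affine} and the chain rule that
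\begin{gather*}
Q_i(y)=y+(A'-I)t_i+O(\delta s),\\
\partial Q_i=A'(I+E_i)(A')^{-1}(I+E_i)^{-1}+O(\theta\delta)=I+O(\theta\delta).
\end{gather*}
By~\eqref{matrix} and (F2), the vectors $(A'-I)t_1$ and $(A'-I)t_2$ have length at most $2\theta^3s$, and the matrix with these columns has an inverse of norm $O(\theta^{-3}s^{-1})$. So the vector $\theta^2s'b_i=100\theta^3sb_i$ lies within $2\theta^3s$ of an integer combination of them with coefficients $p_i,q_i=O(1)$. Put $T_i':=Q_1^{p_i}Q_2^{q_i}$. Since $\delta\leq\theta^5$, on $B(c,s/2)$ we get
$$
|T_i'(y)-y-\theta^2s'b_i|\leq\theta^2s'/10,\qquad\|\partial T_i'-I\|=O(\theta\delta)\leq\delta/2 .
$$
This is (F2) for the new parameters, whichever centre $c'$ we choose. By~\eqref{additive} and a change of variables,
\begin{equation}\label{HT}
\langle\cH_{T_i'}\rangle_{B(c,s/2)}=O\bigl(\langle\cH_R+\cH_{T_1}+\cH_{T_2}\rangle_B\bigr).
\end{equation}

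\smallskip
{\bf Step 2: the new centre.} Let $G$ be one of the five functions $\cH_R$, $\cH_{T_i}$, $\cH_{T_i'}$. By Fubini's theorem, the mean of $\langle G\rangle_{B(c',2s')}$ over $c'\in B(c,s/10)$ is at most $25\langle G\rangle_{B(c,s/2)}$. By Markov's inequality, we can fix $c'\in B(c,s/10)$ such that, for all five functions,
\begin{equation}\label{select}
\langle G\rangle_{B(c',2s')}\leq150\,\langle G\rangle_{B(c,s/2)} .
\end{equation}
Put $B':=B(c',s')$. From~\eqref{HT}, \eqref{select} and (F3), we get
$$
C_0(2\Gamma)^4(s')^{3/4}\langle\cH_{T_i'}\rangle_{B'}=O(\theta^{3/4}\cdot\theta\delta)\leq\theta^{3/2}\delta/2 .
$$

\smallskip
{\bf Step 3: recentring $R$.} Choose integers $p,q$ with $|p|,|q|\leq4/\theta$ and
$$
|pt_1+qt_2+R(c')-c'|\leq2\theta^2s ,
$$
and put $R':=T_1^pT_2^qR$. Then $|R'(c')-c'|\leq2\theta^2s+8\delta s/\theta\leq\theta s'$. Also $\|\partial R'-\partial R\|=O(\delta/\theta)\leq\delta/(2\theta^2)$ on $B'$. This gives (F1) for the new parameters.

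Each partial product of the factors of $R'$ moves the points of $B'$ by at most $13\theta s<s'$, and so maps $B'$ into $B(c',2s')$. Hence~\eqref{additive} and~\eqref{select} give
$$
\langle\cH_{R'}\rangle_{B'}=O\bigl(\langle\cH_R\rangle_B+\theta^{-1}\langle\cH_{T_1}+\cH_{T_2}\rangle_B\bigr).
$$
Therefore
$$
C_0(2\Gamma)^4(s')^{3/4}\langle\cH_{R'}\rangle_{B'}=O\bigl(\theta^{3/4}(\theta\delta+\theta^{1/2}\delta)\bigr)\leq\theta\delta/2 .
$$
Together with Step~2, this is (F3).

\smallskip
{\bf Step 4: moving the points of $\Omega$.} The words $T_i^{\pm1}$ are $2\Gamma$-tame on $B(c,s/2)$, and this disc is $(s/80)$-mixed. By (F3) and~\eqref{additive}, Lemma~\ref{shadow}(b) applies to them with $\kappa=\delta$. So $T_i^{\pm1}$ sends an upper point with position $y\in B(c,s/2)$ to an upper point with position $y\pm t_i+O(\delta s)$.

Let $t$ be any vector with $|t|\leq s/4$. Choose integers $k_1,k_2=O(\theta^{-2})$ with $|k_1t_1+k_2t_2-t|\leq2\theta^2s$. By (F2), $|k_2t_2|\leq s/3$. Apply $T_1^{k_1}T_2^{k_2}$, one factor at a time, to an upper point with position in $B(c,s/10)$. The accumulated error is $O(\theta^{-2}\delta s)=O(\theta^3s)$, and all intermediate positions remain in $B(c,s/2)$. Thus this word preserves $\mu$ and $\Omega_\pm$, and it shifts the positions of all such points by $t$, up to an error of at most $3\theta^2s<s'/100$.

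By (F4), there are upper points of both $\Omega_+$ and $\Omega_-$ over $B(c,s/10)$. They can be moved in this way into any disc of radius $s'/100$ inside $B'$, which proves (F4) for $B'$. Finally, cover $B(c,s/10)$ by $O(\theta^{-2})$ discs of radius $s'/20$ with centres in it. Take the one that carries the largest share of the mass $m$, and move that share into $B(c',s'/10)$. The new mass is at least an absolute constant times $\theta^2m$, and hence at least $(100\theta)^{5/2}m$.
\end{proof}

\begin{coro}\label{noframe}
If $\theta\leq\theta_0$, there is no frame.
\end{coro}
\begin{proof}
Otherwise, keep $n$ fixed and iterate Lemma~\ref{renorm}. This gives frames on nested discs $B_k$ of radii $s_k=(100\theta)^ks_0\to0$, with masses $m_k\geq m_0(s_k/s_0)^{5/2}$. By (F4), each $B_k$ contains positions of upper points of both $\Omega_+$ and $\Omega_-$. By~\eqref{order}, the function $h:=f_{K,0}-f_{L,0}$ is positive at the former and negative at the latter.

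In case (D), there are only finitely many positions, so $B_k$ contains at most one of them for large $k$. This is a contradiction.

In case (C), the Lipschitz function $h$ has a zero in $B_k$, so $|h|\leq Cs_k$ on $B_k$. The upper points of $\Omega_+$ with position $y$ lie in a segment of length $|h(y)|$. Hence $m_k\leq Cs_k^3$. But $m_0>0$, because $\Omega_+$ is open and the signs are locally constant. This is again a contradiction for large $k$.
\end{proof}

It remains to construct a first frame from the holonomy found in Lemma~\ref{holonomy}.

\begin{theorem}\label{main}
There is no degenerating sequence.
\end{theorem}
\begin{proof}
A matrix $A\in\operatorname{SL}_2(\R)$ with trace close to, but different from, $2$ is conjugate to a small rotation or to $\operatorname{diag}(\lambda,1/\lambda)$ with $\lambda>1$ close to $1$. So there is a $\beta>0$ such that, whenever $0<|\tr A-2|<\beta$, condition~\eqref{matrix} holds with $\theta\leq\theta_0$ for a suitable Euclidean norm. Take a closed staircase $\gamma$ as in Lemma~\ref{holonomy}. Choose $D_0$ so that its interior contains $\gamma$, and then choose $D_1$ and $D_2$.

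We may assume that the measures $H_n(y)\,dy$ converge weakly to a finite measure $\nu$ on $D_1$. Call a line {\em good} if its closed $t$-neighbourhood has $\nu$-measure $O(t)$ as $t\to0$. By Lebesgue's differentiation theorem, almost every line in a given direction is good. Translate the lines carrying the edges of $\gamma$ slightly, so that they are all good. By continuity, $A:=A_\gamma$ still satisfies $0<|\tr A-2|<\beta$. Let $c$ be the base point of $\gamma$. Fix the norm, and with it $\theta$ and $C_0$, and put $\delta:=\theta^5$. We shall construct a frame on $B=B(c,s)$, first choosing $s$ small and then $n$ large. Constants below are independent of both $s$ and $n$.

Let $\omega(t)$, $0\leq t\leq t_0$, be a piecewise constant function with nonzero values in $\R^2$. Follow the polygonal path $t\mapsto\int_0^t\omega$ to within $O(\eps)$ by a walk on the grid $\eps\Z^2$ that is monotone along each edge of the path. Read each move $\pm\eps e_i$ as the letter $S_i^{\pm1}$. This gives a word with $O(t_0/\eps)$ letters. Uniformly on $D_1$, the model maps of the letters satisfy
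$$
S_i^{\pm1}(y)=y\pm\eps a(y)e_i+o(\eps).
$$
Summation by parts and Gronwall's lemma show that the maps $\phi_j$ of this word approximate, uniformly as $n\to\infty$, the flow of the Lipschitz equation
\begin{equation}\label{flow}
\dot y=a(y)\omega(t)
\end{equation}
at the corresponding times. This holds on any disc whose trajectories stay in a compact subset of the interior of $D_0$. Each step differs from the identity by a $C\eps$-Lipschitz map. So the word is $e^{Ct_0}$-tame on such a disc.

Parametrise $\gamma$ as a solution of~\eqref{flow}, with $\omega$ taking values in $\{\pm\omega_1,\pm\omega_2\}$. Let $R$ be the corresponding word, and let $\Phi$ be the flow map at the final time. Then $\Phi(c)=c$. The function $a$ is differentiable at $\gamma(t)$ for almost every $t$. By dominated convergence, $\Phi$ is differentiable at $c$, with derivative given by the linearised equation~\eqref{transport}. That is,
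\begin{equation}\label{derivative}
\Phi(y)=c+A(y-c)+o(|y-c|).
\end{equation}
Let $T_i$ be the word corresponding to the constant function $\omega=b_i$ on a time interval of length $\theta^2s/a(c)$. For small $s$ and large $n$, the three words are $\Gamma$-tame on $B$, with $\Gamma$ independent of $s$ and $n$. We check the four conditions.

(F3) For the word $R$, the set $\phi_j(B)$ lies in the disc of radius $2\Gamma s$ about the corresponding point of $\gamma$, once $n$ is large. The path $\gamma$ has finitely many edges and its speed is bounded below, so no point belongs to more than $Cs/\eps$ of these discs. They all lie in the closed $2\Gamma s$-neighbourhood $Z$ of a finite union of good lines. Hence
$$
\limsup_{n\to\infty}\int_B\cH_R\leq\limsup_{n\to\infty}\Gamma^2\eps\sum_j\int_{\phi_j(B)}H_n\leq Cs\,\nu(Z)\leq Cs^2 .
$$
The word $T_i$ has $O(s/\eps)$ steps and keeps $B$ within $Cs$ of $c$, which lies on a good line. So the same bound holds for $\cH_{T_i}$. Thus the left-hand sides in (F3) are at most $Cs^{3/4}$ for large $n$, and (F3) holds if $s$ is small.

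(F1) By Lemma~\ref{shadow}(a), $\partial R$ lies within $Cs^{3/4}$ of a constant matrix $M_n$ almost everywhere on $B$. Since $R\to\Phi$ uniformly on $B$, comparison with~\eqref{derivative} shows that $\limsup_n\|M_n-A\|$ tends to $0$ with $s$. Moreover, $R(c)\to c$ as $n\to\infty$.

(F2) We have $\|\partial T_i-I\|\leq Cs$, and $T_i(c)$ tends to $c+\theta^2sb_i+O(s^2)$ as $n\to\infty$.

(F4) This follows from Lemma~\ref{dense}, applied to finitely many discs of radius $s/200$.

We have constructed a frame, contrary to Corollary~\ref{noframe}.
\end{proof}

We shall use the theorem in the following coordinate-free form.

\begin{coro}\label{free}
Let $\alpha>0$, and let $U_n$ be $\alpha$-triples converging to a single direction $u$. For each $n$, let $E_n$ and $E_n'$ be two convex subsets of a locally finite set $\varLambda_n$, or two convex bodies, with the same X-rays in the directions of $U_n$. Suppose that these sets are uniformly bounded, and that $\conv E_n$ converges to a convex body for which $u$ is admissible. Then $E_n=E_n'$ for all large $n$.
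\end{coro}
\begin{proof}
Otherwise we may assume that $E_n\neq E_n'$ for all $n$. Rotate one member of $U_n$ to $(0,1)$, and rescale the other two to $(p_1,1)$ and $(p_2,1)$. For large $n$, the triangle with vertices $0,p_1,p_2$ has all angles at least $\alpha/2$. Put $\eps_n:=|p_1|$, and apply the linear map that preserves heights and sends $p_i/\eps_n$ to $e_i$. These maps and their inverses are bounded. So along a subsequence, their composites with the rotations converge to a linear automorphism that makes $u$ vertical. Linear automorphisms preserve convexity, equality of X-rays and admissibility. We thus obtain a degenerating sequence.
\end{proof}

\section{Determination of convex subsets of Delone sets by X-rays}

Corollary~\ref{free} puts no condition on the scale of $\varLambda_n$. This gives a criterion that is uniform in the size of the set and in $\varLambda$.

\begin{theorem}\label{criterion}
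Let $v_1,\dots,v_9$ be directions in general position, let $\alpha>0$ and let $N\geq1$. Then there is an $\eps>0$ with the following property. Suppose that a set $U$ of directions contains, for each $k$, an $\alpha$-triple within distance $\eps$ of $v_k$. Then, for every locally finite set $\varLambda\subset\R^3$, every convex subset of $\varLambda$ of aspect ratio at most $N$ is determined by $U$.
\end{theorem}
\begin{proof}
Otherwise there are counterexamples $F_n\neq F_n'$ in sets $\varLambda_n$ for $\eps=1/n$, with $F_n$ of aspect ratio at most $N$. After applying homotheties, we may assume that $\conv F_n$ contains the unit ball and lies in the concentric ball of radius $2N$. By Blaschke's selection theorem, we may assume that $\conv F_n$ converges to a convex body $K$. The set $F_n'$ has the same projections as $F_n$ along a direction near $v_1$ and along a direction near $v_2$. So the sets $F_n'$ are uniformly bounded. By Lemma~\ref{nine}, some $v_k$ is admissible for $K$. Corollary~\ref{free}, applied to the triples near $v_k$, gives a contradiction.
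\end{proof}

This yields our main result.

\begin{theorem}\label{dtmain}
Let $\varLambda\subset\R^3$ be a Delone set and let $N\geq1$.
\begin{itemize}
\item[(a)] Every nonempty open subset of the sphere contains $27$ $\varLambda$-directions in general position that determine every convex subset of $\varLambda$ of aspect ratio at most $N$. All sufficiently small perturbations of these directions do so as well.
\item[(b)] There is a $\delta>0$, depending only on $N$, such that these subsets are determined by every set of directions that comes within $\delta$ of each point of the sphere.
\end{itemize}
\end{theorem}
\begin{proof}
Choose $v_1,\dots,v_9$ in general position in the given open set, and take $\eps$ from Theorem~\ref{criterion} with $\alpha=\pi/6$. For each $k$, fix a $(\pi/4)$-triple in that open set within $\eps/2$ of $v_k$. There is a $\delta>0$ such that the hypothesis of Theorem~\ref{criterion} holds for every set that comes within $2\delta$ of each of these $27$ directions. Taking the open set to be the whole sphere gives (b). For (a), choose $\varLambda$-directions in the open set, one at a time, within $\delta$ of the $27$ directions. Since $\varLambda$-directions are dense, we can avoid at each stage the earlier directions, their negatives, and the great circles through pairs of them.
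\end{proof}

If one direction is admissible for all the shapes under consideration, a single triple is enough.

\begin{theorem}\label{dtthree}
Let $\varLambda\subset\R^3$ be a Delone set and let $\alpha>0$. Let $\mathcal K$ be a compact family of convex bodies, and let $u$ be a direction that is admissible for all of them. Then there are $\eps>0$ and $t_0>0$ such that every $\alpha$-triple within $\eps$ of $u$ determines all the sets
$$
\varLambda\cap(tK+x),
$$
where $t\geq t_0$, $x\in\R^3$, and $K$ is a convex body within distance $\eps$ of a member of $\mathcal K$.
\end{theorem}
\begin{proof}
Suppose not, and take counterexamples for $\eps=1/n$ with $t=t_n\to\infty$. Undo the homotheties. We obtain different convex subsets $F_n,F_n'$ of rescaled copies $\varLambda_n$ of $\varLambda$, and we may assume that $\conv F_n$ converges to a member of $\mathcal K$. By Corollary~\ref{free}, it only remains to show that the sets $F_n'$ are uniformly bounded.

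Give each point of $\varLambda_n$ the weight $t_n^{-3}$. For each fixed $r$ and large $n$, the weight of every ball of radius $r$ lies between two fixed positive multiples of $r^3$. So the total weight of $F_n$ is bounded, and the variance of $F_n$ in every direction is bounded away from $0$. In coordinates along the three X-ray directions, each monomial of degree at most two is constant along one of the axes. Hence $F_n'$ has the same total weight, centroid and variances as $F_n$.

It follows that the width of $\conv F_n'$ is bounded away from $0$ in every direction. By John's theorem, $\conv F_n'$ contains a ball of some fixed radius $r$. If the diameters of these sets were unbounded, they would contain arbitrarily many disjoint balls of radius $r/2$. As $F_n'=\varLambda_n\cap\conv F_n'$, their total weights would then be unbounded, which is false. So the diameters are bounded, and so are the centroids.
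\end{proof}

\begin{rem}
By Lemma~\ref{nine}, Theorem~\ref{dtthree} applies with any $u$ to a compact family of smooth bodies. An example is the family of all convex bodies inside a fixed ball that are unions of unit balls. It also applies to any single convex body and almost every $u$. The triple can always be chosen to consist of $\varLambda$-directions.

Some restriction on the shape is needed for three directions. Given three independent directions of $\Z^3$, take the lattice points of a lattice parallelepiped with edges in these directions. Deleting one or the other set of four alternate vertices leaves two convex subsets with the same X-rays.
\end{rem}

\section{Determination of convex bodies by continuous X-rays}

Corollary~\ref{free} covers convex bodies as well. So the proofs of the previous section apply to them, with volume in place of the weights in the proof of Theorem~\ref{dtthree}. We obtain the following result.

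\begin{theorem}\label{ctmain}
Let $\alpha>0$ and $N\geq1$.
\begin{itemize}
\item[(a)] Let $v_1,\dots,v_9$ be directions in general position. There is an $\eps>0$ such that every convex body in $\R^3$ of aspect ratio at most $N$ is determined by any set of directions that contains an $\alpha$-triple within $\eps$ of each $v_k$. In particular, $27$ suitable lattice directions in general position determine all these bodies, and so does every sufficiently dense set of directions.
\item[(b)] Let $\mathcal K$ be a compact family of convex bodies, and let $u$ be admissible for all of them. There is an $\eps>0$ such that every $\alpha$-triple within $\eps$ of $u$ determines each convex body within distance $\eps$ of a member of $\mathcal K$, and all its homothetic copies.\qed
\end{itemize}
\end{theorem}

\begin{rem}\label{rembest}
By part (b) and Lemma~\ref{nine}, every convex body in $\R^3$ has a neighbourhood all of whose members are determined by the same three X-rays. The number three is best possible for the ball. Given two directions, there is an ellipsoid arbitrarily close to the ball in whose Euclidean structure the angle between them is a rational multiple of $\pi$. The two reflections along these directions then generate a finite dihedral group. Cut small congruent caps off the ellipsoid at the even images of a generic boundary point, or at the odd images. This gives two different convex bodies with the same two X-rays.

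Nothing like Theorem~\ref{ctmain} holds in the plane. Every finite set of planar directions can be perturbed slightly so that all angles between them become rational multiples of $\pi$. The same construction then gives different convex bodies, arbitrarily close to a disc, with equal X-rays in all the perturbed directions.
\end{rem}

\end{document}
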